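\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\LA}{\mathbf{L}}
\newcommand{\RA}{\mathbf{R}}
\newcommand{\LS}{\mathbb{L}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Spec}{\mathop{\mathsf{Spec}}}
\newcommand{\Comp}{\mathop{\mathsf{Comp}}}
\newcommand{\Tour}{\mathrm{T}}
\newcommand{\assign}{\coloneqq}
\newcommand{\tuple}[1]{\overline{#1}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\cl}{cl}

\newenvironment{enumerateroman}{\begin{enumerate}[label = (\roman*), ref = \roman*]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
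\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Duality for residually small varieties]{Duality for residually small varieties\\ of lattice-based algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Natural dualities were originally defined for arbitrary compact dualizing algebras, but little is known about their existence outside the finitely generated case. We determine which varieties with a lattice reduct have a natural duality, with no finiteness assumption on the variety or its signature and with the sorts of the dualizing object allowed to form a compact space. These varieties are exactly the residually small ones. They are also characterized by explicit identities, and each of them has a strong duality. Conversely, a compact lattice-based algebra which generates a residually large variety, such as the standard MV-chain, is never dualizable. For a single metrizable Stone topological algebra with a lattice reduct, we give a necessary and sufficient condition for dualizability. As a by-product, every residually small variety of bounded lattice expansions is canonical.
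\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dualities of Stone~\cite{Stone}, Pontryagin~\cite{Pontryagin} and Priestley~\cite{Priestley} follow a single recipe. One fixes a compact topological algebra $\LA$, forms the compact space of homomorphisms from a given algebra $\A$ into $\LA$, and recovers $\A$ as the algebra of continuous structure-preserving $\LA$-valued functions on this space. Davey and Werner~\cite{DaveyWerner} turned this recipe into the theory of natural dualities, whose first question is which classes of algebras can be treated in this way.

Most applications of the theory, and in particular those coming from logic, concern \emph{lattice-based} algebras, i.e.\ algebras with a lattice reduct. For finitely generated classes of such algebras the question has long been settled. Every finite lattice-based algebra yields a duality~\cite{DaveyWerner}, which can moreover be chosen to be strong~\cite{ClarkDavey}. If $\LA$ is replaced by a finite family of finite algebras, as in the multisorted dualities of Davey and Priestley~\cite{DaveyPriestley}, one covers every finitely generated variety of lattice-based algebras.

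No comparable answer has been available beyond finite generation. The standard lattice-based example is Goldberg's duality for Ockham algebras~\cite{Goldberg}. The closest general results that we know of are the piggyback theorems of Davey, Haviar and Priestley~\cite{DHP}, which give sufficient conditions for a given compact algebra to inherit a duality from a reduct. These authors describe the non-finitely generated theory as ``embryonic'' and point out how few examples it has. Abbadini and P\v{r}enosil~\cite{AP}, whose paper is the starting point of the present one, respond to this situation by giving up compactness. They take $\LA$ to be infinite and discrete, their main examples being the standard MV-chain $[0,1]$ and its negation-free reduct $[0,1]_{+}$, and they obtain a duality for a part of the prevariety $\ISP(\LA)$, namely for the finitely valued algebras.

In this paper we keep compactness and determine exactly how far it reaches. Our main result, the RS Duality Theorem (Theorem~\ref{thm: main}), states that
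\begin{center}
\emph{a variety of lattice-based algebras has a natural duality\\ if and only if it is residually small,}
\end{center}
that is, if and only if there is a cardinal bound on the size of its subdirectly irreducible members. The lattices need not be distributive, the other operations need not be monotone, and the signature may be infinite. The dualizing object is not assumed to be given: it is constructed from the variety.

Let us explain what is meant here by a natural duality. A finitely generated variety in general needs a finite set of sorts. An arbitrary variety in general needs a compact space of sorts (Example~\ref{ex: sorts}), and so our dualizing objects are \emph{compact families} of algebras. All other definitions are the usual ones, and a family with one sort is a compact algebra as in~\cite{DaveyWerner,DHP}.

Both directions of the theorem hold in a sharper form. If $\V$ is residually small, then it has a \emph{strong} duality, and thus a dual equivalence with the category of closed substructures of powers of the dualizing object. If $\V$ is residually large, then \emph{no prevariety which generates $\V$} has a natural duality. For instance, the semisimple MV-algebras form the prevariety generated by the compact algebra $[0,1]$, yet no compact dualizing object works for them. The same holds for semisimple positive MV-algebras (Example~\ref{ex: mv}). This accounts for the need to leave the compact setting in~\cite{AP}.

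The theorem also provides an equational test. For a term $q(x, \tuple{y})$, consider the \emph{tournament inequality}
\begin{align*}
  \bigwedge_{1 \leq i < j \leq n} q(x_{i}, \tuple{y}_{ij}) \leq \bigvee_{1 \leq i < j \leq n} q(x_{j}, \tuple{y}_{ij}).
\end{align*}
To each argument place of each basic operation we attach one short term $q$. A variety has a natural duality if and only if, for each of these terms, it satisfies this inequality for some $n$.

Our second result (Theorem~\ref{thm: one sort}) concerns the classical setting of a single compact algebra. It states in particular that a metrizable Stone topological algebra with a lattice reduct is dualizable if and only if it is \emph{expansive}: any two distinct elements can be moved a fixed distance apart by an endomorphism. This yields, for example, an infinite subdirectly irreducible lattice which is dualizable (Example~\ref{ex: lattice}).

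Two further consequences are worth mentioning. In the distributive case, the varieties with a natural duality are exactly those which consist of subreducts of Boolean algebras with endomorphisms and constants (Corollary~\ref{cor: distributive}). In this sense, all distributive examples resemble Ockham algebras. Moreover, the theorem that finitely generated varieties of bounded lattice expansions are canonical~\cite{GehrkeHarding,GehrkeJonsson} extends to all residually small varieties (Corollary~\ref{cor: canonical}).

Several of our tools are borrowed. The tournament inequalities are an equational counterpart of Taylor's criterion for residual smallness~\cite{Taylor}. Taylor also showed that a variety is residually small exactly when its members embed into equationally compact algebras; in the lattice-based case we obtain topologically compact ones. Relatively maximal filters come from Urquhart~\cite{Urquhart}. The use of syntactic equivalences in Stone topological algebras goes back to Numakura~\cite{Numakura} (see also~\cite{CDFJ}). The proof of Lemma~\ref{lem: approximation} follows the lattice proof of the Stone--Weierstrass theorem~\cite{Kakutani}, and Lemma~\ref{lem: ghost} is an instance of the ghost element method~\cite{ClarkDavey}.

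We also point out what is not done here. Our arguments depend on the lattice laws, so they cover neither Pontryagin duality nor arbitrary near unanimity terms. They complement the duality of~\cite{AP} and do not subsume it. Finally, we make no attempt to find economical dualizing objects.

The paper is organized as follows. Section~\ref{sec: families} introduces compact families. Section~\ref{sec: expansive} proves a duality for expansive families and settles the case of one sort. Section~\ref{sec: tournament} derives the tournament inequalities and shows that they make every term operation local. Section~\ref{sec: rs} constructs the dualizing family and proves the RS Duality Theorem and its consequences.

\section{Compact families and their alter egos} \label{sec: families}

This section fixes the framework. We work in a finitary signature of any size which contains $\wedge$ and $\vee$. All algebras are non-empty and are lattices with respect to these two operations. (If the lattice operations are only term operations, add them to the signature.) A \emph{prevariety} is a class closed under isomorphic images, subalgebras and products.

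\subsection{Compact families}

Compact spaces are assumed to be Hausdorff. An \emph{entourage} of a compact space is a symmetric open neighborhood $U$ of the diagonal, and two points are \emph{$U$-close} if they form a pair in $U$. Recall that continuous maps between compact spaces are uniformly continuous, and that for each $U$ every sufficiently long finite sequence has two $U$-close terms. A \emph{coloring} is a map into a finite discrete space.

\begin{definition}
Given a continuous surjection of compact spaces $L \to T$ with fibers $L_{t}$ and a set $S$, let
\begin{align*}
  L_{T}^{S} \assign \set{\pair{t}{x} \in T \times L^{S}}{x[S] \subseteq L_{t}}.
\end{align*}
This is a compact space. We call $t$ the \emph{sort} of $\pair{t}{x}$ and usually write only $x$.

A \emph{compact family} $\LA = (\LA_{t})_{t \in T}$ consists of such a surjection and an algebra $\LA_{t}$ on each fiber, such that each $m$-ary operation is continuous as a map $L_{T}^{m} \to L$. It is a \emph{Stone family} if $L$ is zero-dimensional. If $T$ is a singleton, we speak of a \emph{compact algebra} and a \emph{Stone topological algebra}, respectively.
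\end{definition}

Each term operation of a compact family is uniformly continuous, uniformly in the sort. In a Stone family, each entourage contains the kernel of a continuous coloring.

\subsection{Natural dualities}

\begin{definition}
A \emph{relation} on $\LA$ is a closed subalgebra $\RA \leq \LA_{t_{1}} \times \dots \times \LA_{t_{k}}$. A \emph{partial operation} is a continuous homomorphism $e\colon \RA \to \LA_{t}$ from a relation to a fiber. We allow $k = 0$, in which case $e$ names a singleton subalgebra. An \emph{alter ego} $\LS$ of $\LA$ is the space $L$ equipped with its map to $T$ and with some set of relations and partial operations.
\end{definition}

Relations and partial operations are interpreted in $L_{T}^{S}$ coordinatewise, on points of the appropriate sorts. An \emph{$\LS$-structure} is a closed subset of $L_{T}^{S}$, for some $S \neq \varnothing$, which is also closed under the partial operations of $\LS$. A \emph{morphism} of $\LS$-structures is a continuous map which preserves sorts and the relations and partial operations of $\LS$.

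For an algebra $\A$, the set
\begin{align*}
  \Spec \A \assign \set{\pair{t}{h} \in L_{T}^{A}}{h\colon \A \to \LA_{t} \text{ is a homomorphism}}
\end{align*}
is an $\LS$-structure. For an $\LS$-structure $X$, the morphisms $X \to \LS$ form an algebra $\Comp X$ under the pointwise operations. (The notation is taken from~\cite{AP}.) Both constructions are contravariant functors, acting on maps by precomposition, and we have the evaluation homomorphism
\begin{align*}
  & \eta_{\A}\colon \A \to \Comp \Spec \A, & & \eta_{\A}(a)(h) \assign h(a).
\end{align*}

\begin{definition}
Let $\K$ be a prevariety containing the fibers of $\LA$. The alter ego $\LS$ \emph{yields a duality} on $\K$ if $\eta_{\A}$ is an isomorphism for each $\A \in \K$. The duality is \emph{strong} if moreover
\begin{enumerateroman}
\item each $\LS$-structure is isomorphic to $\Spec \A$ for some $\A \in \K$, and
\item for all $\LS$-structures $X \subseteq Y \subseteq L_{T}^{S}$, each morphism $X \to \LS$ extends to $Y$.
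\end{enumerateroman}
A prevariety \emph{has a natural duality} if some alter ego of some compact family of its members yields a duality on it.
\end{definition}

\begin{remark}
If $\LS$ yields a duality on $\K$, then each morphism $\phi\colon \Spec \B \to \Spec \A$ with $\A, \B \in \K$ is the image under $\Spec$ of exactly one homomorphism, namely $\eta_{\B}^{-1} \circ \Comp \phi \circ \eta_{\A}$. A strong duality is therefore a dual equivalence between $\K$ and the category of $\LS$-structures.
\end{remark}

\section{Duality for expansive families} \label{sec: expansive}

In this section the family $\LA$ is given. We first show that, under a mild hypothesis, $\eta_{\A}[\A]$ is uniformly dense in $\Comp \Spec \A$. Duality then depends on whether it is uniformly closed.

\subsection{Uniform approximation}

\begin{definition}
A compact family is \emph{equicontinuous} if for each entourage $U$ there is an entourage $U'$ with the following property: for all $n \geq 1$ and all $u_{1}, u'_{1}, \dots, u_{n}, u'_{n}$ in a single fiber, if each $u_{i}$ is $U'$-close to $u'_{i}$, then $\bigwedge_{i} u_{i}$ is $U$-close to $\bigwedge_{i} u'_{i}$ and $\bigvee_{i} u_{i}$ is $U$-close to $\bigvee_{i} u'_{i}$.
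\end{definition}

For example, a compact algebra is equicontinuous if its topological lattice reduct is a closed sublattice of a power of the real unit interval.

\begin{fact} \label{fact: equicontinuous}
Each Stone family is equicontinuous.
\end{fact}

\begin{proof}
We may assume that $U$ is an equivalence relation. Choose $U' \subseteq U$ so that, within any fiber, meeting or joining two $U'$-close elements with a third one yields $U$-close elements. By associativity and commutativity, replacing one $u_{i}$ by $u'_{i}$ does not change the $U$-class of a finite meet or join. Now replace them one at a time.
\end{proof}

\begin{lemma} \label{lem: approximation}
Let $\LA$ be equicontinuous and let $\LS$ contain all binary relations. For each algebra $\A$, each $\alpha \in \Comp \Spec \A$ and each entourage $U$, there is $a \in \A$ such that $h(a)$ is $U$-close to $\alpha(h)$ for all $h \in \Spec \A$.
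\end{lemma}

\begin{proof}
We may assume that $X \assign \Spec \A$ is non-empty. Apply equicontinuity to $U$ to get $U'$, and to $U'$ to get $U''$. For $x, y \in X$, the closure of $\set{\pair{x(a)}{y(a)}}{a \in \A}$ is a binary relation which holds of $\pair{x}{y}$, so it contains $\pair{\alpha(x)}{\alpha(y)}$. Hence there is $a_{xy} \in \A$ such that the open set
\begin{align*}
  O_{xy} \assign \set{h \in X}{h(a_{xy}) \text{ is $U''$-close to } \alpha(h)}
\end{align*}
contains $x$ and $y$. For each $x$, choose a finite set $Y_{x}$ such that the sets $O_{xy}$ with $y \in Y_{x}$ cover $X$. Their intersection $O_{x}$ is a neighborhood of $x$. Choose a finite set $X_{0}$ such that the sets $O_{x}$ with $x \in X_{0}$ cover $X$, and take
\begin{align*}
  a \assign \bigvee_{x \in X_{0}} \bigwedge_{y \in Y_{x}} a_{xy}.
\end{align*}
Given $h \in X$, let $u_{xy} \assign \alpha(h)$ if $h \in O_{xy}$ and $u_{xy} \assign h(a_{xy})$ otherwise. Then $h(a)$ is $U$-close to $\bigvee_{x} \bigwedge_{y} u_{xy}$. Each of these meets lies below $\alpha(h)$, and it equals $\alpha(h)$ if $h \in O_{x}$. Their join is therefore $\alpha(h)$.
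\end{proof}

\begin{definition}
A compact family is \emph{expansive} if there is an entourage $U_{0}$ such that for all $u \neq u'$ in a fiber $\LA_{s}$ there is a homomorphism $e$ from $\LA_{s}$ to some fiber, not necessarily continuous, such that $e(u)$ and $e(u')$ are not $U_{0}$-close.
\end{definition}

\begin{theorem}[Duality theorem for expansive families] \label{thm: expansive}
Let $\LA$ be equicontinuous and expansive. Then each alter ego containing all binary relations yields a duality on $\ISP(\set{\LA_{t}}{t \in T})$.
\end{theorem}

\begin{proof}
Let $\A$ lie in this prevariety. For $a \neq b$ in $\A$ there is, by expansiveness, some $h \in \Spec \A$ such that $h(a)$ and $h(b)$ are not $U_{0}$-close. In particular, $\eta_{\A}$ is injective. Take an entourage $U_{1}$ with $U_{1} \circ U_{1} \subseteq U_{0}$. Given $\alpha \in \Comp \Spec \A$, Lemma~\ref{lem: approximation} provides an element $a_{U}$ for each entourage $U \subseteq U_{1}$. Any two of these elements have $U_{0}$-close images under each $h$, so they are all equal to a single $a$. Thus $\alpha = \eta_{\A}(a)$.
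\end{proof}

\subsection{Duality for a single compact algebra}

Both the converse of Theorem~\ref{thm: expansive} proved below and the obstruction to dualities on prevarieties in the next section rest on the following construction.

\begin{lemma} \label{lem: ghost}
Suppose that $\LS$ yields a duality on $\K$. For each $n \geq 2$, let $b_{n} < a_{n}$ in some $\A_{n} \in \K$. Let $\A \leq \prod_{n} \A_{n}^{2}$ consist of the sequences in which all but finitely many pairs are diagonal, and define $d_{n} \in \A$ by
\begin{align*}
  d_{n}(m) \assign \begin{cases} \pair{b_{m}}{a_{m}} & \text{if } m < n, \\ \pair{b_{m}}{b_{m}} & \text{if } m \geq n. \end{cases}
\end{align*}
Then the sequence of functions $\eta_{\A}(d_{n})$ is not uniformly Cauchy.
\end{lemma}

\begin{proof}
Otherwise it converges uniformly to a continuous function. This function is a morphism, because fibers and relations are closed and partial operations are continuous. Since $\A \in \K$, it equals $\eta_{\A}(d)$ for some $d \in \A$. Fix $m$ and evaluate at $g \circ \pi$, where $\pi$ is one of the two projections $\A \to \A_{m}$ and $g \in \Spec \A_{m}$. We get $g(\pi(d)) = g(\pi(d_{m+1}))$. Since $\eta_{\A_{m}}$ is injective, $d(m) = \pair{b_{m}}{a_{m}}$. This holds for each $m$, contradicting $d \in \A$.
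\end{proof}

\begin{theorem}[Duality theorem for a single compact algebra] \label{thm: one sort}
Let $\LA$ be a metrizable equicontinuous compact algebra, for instance a metrizable Stone topological algebra. The following are equivalent:
\begin{enumerateroman}
\item \label{i: one-some} Some alter ego of $\LA$ yields a duality on $\ISP(\LA)$.
\item \label{i: one-binary} The closed subalgebras of $\LA^{2}$ yield a duality on $\ISP(\LA)$.
\item \label{i: one-exp} $\LA$ is expansive.
\end{enumerateroman}
\end{theorem}

\begin{proof}
\eqref{i: one-exp} $\Rightarrow$ \eqref{i: one-binary} is Theorem~\ref{thm: expansive}, and \eqref{i: one-binary} $\Rightarrow$ \eqref{i: one-some} is trivial.

\eqref{i: one-some} $\Rightarrow$ \eqref{i: one-exp}: fix a compatible metric and suppose that $\LA$ is not expansive. Then for each $\delta > 0$ there are $u \neq u'$ whose images under every endomorphism are within distance $\delta$. Passing to $u \wedge u' < u \vee u'$ and using uniform continuity, we find $b_{n} < a_{n}$ such that $z \vee (z' \wedge e(b_{n}))$ and $z \vee (z' \wedge e(a_{n}))$ are within distance $2^{-n}$ for all $z, z' \in \LA$ and all endomorphisms $e$.

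Form the algebra $\A$ of Lemma~\ref{lem: ghost} with $\A_{n} \assign \LA$, and let $\Delta\colon \LA \to \A$ be the diagonal embedding. Computing coordinatewise,
\begin{align*}
  d_{n} & = d_{n} \vee (d_{n+1} \wedge \Delta(b_{n})), & d_{n+1} & = d_{n} \vee (d_{n+1} \wedge \Delta(a_{n})).
\end{align*}
For each $h \in \Spec \A$ the map $h \circ \Delta$ is an endomorphism of $\LA$, so $h(d_{n})$ and $h(d_{n+1})$ are within distance $2^{-n}$. This contradicts Lemma~\ref{lem: ghost}.
\end{proof}

Finite algebras are expansive, so the theorem contains the lattice-based case of the duality of Davey and Werner. Here is an infinite instance in the signature of lattices. (Stone topological lattices which are not profinite go back to Clinkenbeard~\cite{Clinkenbeard}.)

\begin{example} \label{ex: lattice}
Let $\LA$ consist of the sets $u \subseteq \mathbb{Z}$ such that $i - 1, i + 1 \in u$ implies $i \in u$, ordered by inclusion. This is a closed subset of $2^{\mathbb{Z}}$. Meets are intersections, and $i \in u \vee u'$ if and only if $u \cup u'$ contains $i$ or both of its neighbors. Thus $\LA$ is a Stone topological lattice. It is expansive because the shifts are automorphisms, and so it yields a duality on $\ISP(\LA)$.

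Each congruence other than equality identifies some $\{ i \}$ with $\varnothing$. Since $\{ i \pm 1 \} \leq \{ i \} \vee \{ i \pm 2 \}$, it then identifies all singletons with $\varnothing$. Hence $\LA$ is infinite and subdirectly irreducible, and by J\'{o}nsson's lemma~\cite{Jonsson} it lies in no finitely generated variety.
\end{example}

\section{Tournament inequalities and locality} \label{sec: tournament}

We now start from a class of algebras instead of a dualizing object. The aim of this section, reached in Theorem~\ref{thm: locality}, is to turn each of the hypotheses of the main theorem into finite bounds from which a dualizing object can be built.

\subsection{The tournament inequalities}

\begin{definition}
For a term $q(x, \tuple{y})$ with a distinguished variable $x$ and for $n \geq 2$, the \emph{tournament inequality} $\Tour_{n}(q)$ is
\begin{align*}
  \bigwedge_{1 \leq i < j \leq n} q(x_{i}, \tuple{y}_{ij}) \leq \bigvee_{1 \leq i < j \leq n} q(x_{j}, \tuple{y}_{ij}),
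\end{align*}
where the $\tuple{y}_{ij}$ are disjoint tuples of new variables.
\end{definition}

Like any lattice inequality, $\Tour_{n}(q)$ can be written as an identity. Clearly $\Tour_{n}(q)$ implies $\Tour_{n+1}(q)$.

\begin{lemma} \label{lem: necessary}
In each of the following cases, for every term $q$ there is some $n$ such that $\K$ satisfies $\Tour_{n}(q)$:
\begin{enumerateroman}
\item \label{i: nec-rs} $\K$ is a residually small variety.
\item \label{i: nec-compact} $\K$ is a variety whose members embed into compact algebras.
\item \label{i: nec-duality} $\K$ is a prevariety which has a natural duality.
\end{enumerateroman}
\end{lemma}

\begin{proof}
Suppose that $\K$ fails $\Tour_{n}(q)$ for each $n$.

\eqref{i: nec-rs} and \eqref{i: nec-compact}: by first-order compactness, for each infinite cardinal $\kappa$ some $\A \in \K$ contains elements $a \nleq b$ and $(u_{\xi})_{\xi < \kappa}$ such that $u_{\xi} \mathrel{\rho} u_{\zeta}$ for all $\xi < \zeta$, where
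\begin{align*}
  u \mathrel{\rho} u' \iff a \leq q(u, \tuple{c}) \text{ and } q(u', \tuple{c}) \leq b \text{ for some } \tuple{c}.
\end{align*}
A homomorphism $h$ with $h(a) \nleq h(b)$ cannot identify $\rho$-related elements. Hence $\A$ has a subdirectly irreducible quotient of size at least $\kappa$, which rules out~\eqref{i: nec-rs}. In a compact extension of $\A$, the same formula would define a closed relation disjoint from the diagonal, and therefore from some entourage $U$. But two of the $u_{\xi}$ would be $U$-close. This rules out~\eqref{i: nec-compact}.

\eqref{i: nec-duality}: pick a failure of $\Tour_{n}(q)$ in some $\A_{n} \in \K$. Let $a_{n}$ be the value of the left-hand side, and let $b_{n} < a_{n}$ be its meet with the value of the right-hand side. Take $p(x, \tuple{y}, z, z') \assign z \vee (z' \wedge q(x, \tuple{y}))$, and let $\varphi_{n}(z, z')$ assert the existence of $x_{i}$ and $\tuple{y}_{ij}$ such that
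\begin{align*}
  p(x_{i}, \tuple{y}_{ij}, z, z') = z' \quad \text{and} \quad p(x_{j}, \tuple{y}_{ij}, z, z') = z \quad \text{for } 1 \leq i < j \leq n.
\end{align*}
Then $\varphi_{n}(b_{m}, a_{m})$ holds in $\A_{m}$ for $m \geq n$, and $\varphi_{n}(z, z)$ holds with arbitrary witnesses. Let $\A$ and $d_{n}$ be as in Lemma~\ref{lem: ghost}. Choosing witnesses coordinatewise, and diagonal in all coordinates from $m$ on, we see that $\varphi_{n}(d_{n}, d_{m})$ holds in $\A$ whenever $n \leq m$.

Given an entourage $U$, choose $U'$ so that, within any fiber, replacing the first argument of $p$ by a $U'$-close one yields a $U$-close value. Let $n$ be large enough that any $n$ points of $L$ include two $U'$-close ones. For each $m \geq n$ and $h \in \Spec \A$, two of the witnesses $x_{i}$ for $\varphi_{n}(d_{n}, d_{m})$ have $U'$-close images under $h$, so $h(d_{n})$ and $h(d_{m})$ are $U$-close. This contradicts Lemma~\ref{lem: ghost}.
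\end{proof}

\subsection{Ranks of relatively maximal filters}

Filters and ideals are those of the lattice reduct, and they are non-empty.

\begin{definition}
A filter $F$ is \emph{maximal relative to} an ideal $I$ if it is maximal among the filters disjoint from $I$. Equivalently, $F \cap I = \varnothing$ and for each $u \notin F$ there is $a \in F$ with $a \wedge u \in I$. It is \emph{relatively maximal} if it is maximal relative to some ideal.
\end{definition}

By Zorn's lemma, each filter disjoint from $I$ extends to one which is maximal relative to $I$. In particular, relatively maximal filters separate points. In a distributive lattice they are the prime filters.

\begin{definition}
For a map $\gamma$ on an algebra $\A$ and a term $q(x, \tuple{y})$, define
\begin{align*}
  u \sim_{\gamma, q} u' \iff \gamma(q(u, \tuple{c})) = \gamma(q(u', \tuple{c})) \text{ for all } \tuple{c} \text{ in } \A.
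\end{align*}
The \emph{$q$-rank} of $\gamma$ is the number of classes of this equivalence relation. We identify subsets of $\A$ with their characteristic functions. A variety has \emph{bounded $q$-rank} if there is a finite bound on the $q$-ranks of the relatively maximal filters of its members.
\end{definition}

\begin{lemma} \label{lem: rank}
If a variety satisfies $\Tour_{n}(z \wedge q)$, where $z$ is a new variable, then it has bounded $q$-rank.
\end{lemma}

\begin{proof}
Let $F$ be maximal relative to $I$, and suppose that there are $2^{n-1}$ elements which are pairwise inequivalent under $\sim_{F, q}$. Write $u \to u'$ if $q(u, \tuple{c}) \in F$ and $q(u', \tuple{c}) \notin F$ for some $\tuple{c}$. Any two of our elements are joined by an arrow. Since each tournament on $2^{n-1}$ vertices contains a transitive one on $n$ vertices, there are $u_{1}, \dots, u_{n}$ and $\tuple{c}_{ij}$ with $q(u_{i}, \tuple{c}_{ij}) \in F$ and $q(u_{j}, \tuple{c}_{ij}) \notin F$ for $i < j$. Choose $a_{ij} \in F$ with $a_{ij} \wedge q(u_{j}, \tuple{c}_{ij}) \in I$. With these values, the left-hand side of $\Tour_{n}(z \wedge q)$ lies in $F$ and the right-hand side lies in $I$, which is impossible.
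\end{proof}

We say that a set of filters \emph{determines} a map $\gamma$ if elements which belong to the same filters in this set have the same image under $\gamma$.

\begin{lemma} \label{lem: determine}
If a map $\gamma$ on $\A$ has rank at most $n < \infty$ with respect to the term $(x \vee y) \wedge z$, then it is determined by at most $n^{2}$ relatively maximal filters.
\end{lemma}

\begin{proof}
Let $\mu$ be the relation $\sim_{\gamma, x \wedge z}$. It is compatible with $\wedge$, and $\mu \subseteq \ker \gamma$ (given $u \mathrel{\mu} u'$, take $z \assign u \vee u'$). Let $u \mathrel{\nu} u'$ mean that $(u \vee y) \mathrel{\mu} (u' \vee y)$ for all $y$. Then $\nu$ is compatible with $\vee$, and $\nu \subseteq \mu$ (take $y \assign u \wedge u'$). By hypothesis $\nu$, and hence $\mu$, has at most $n$ classes.

The principal filters of the meet semilattice $A / \mu$ separate its points. Their preimages are thus at most $n$ filters of $\A$ which determine $\gamma$. Each such filter $G$ is a union of $\nu$-classes. Each $\nu$-class $E$ outside $G$ is closed under joins, so its downset is an ideal disjoint from $G$. Extend $G$ to a filter $F_{E}$ maximal relative to this ideal. Then $G$ is the intersection of the at most $n$ filters $F_{E}$, where the empty intersection is $A$.
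\end{proof}

\subsection{The Locality Theorem}

Lemma~\ref{lem: determine} leads from a rank bound back to relatively maximal filters. This allows us to iterate, and so only the basic operations need to be tested.

\begin{definition}
For each $m$-ary operation symbol $f$, including $\wedge$ and $\vee$, and each $i \in \{ 1, \dots, m \}$, let
\begin{align*}
  q_{f, i} \assign f(y_{1}, \dots, y_{i-1}, (x \vee y_{i}) \wedge z, y_{i+1}, \dots, y_{m}).
\end{align*}
The terms $z' \wedge q_{f, i}$, with distinguished variable $x$, are called the \emph{test terms}.
\end{definition}

\begin{theorem}[Locality Theorem] \label{thm: locality}
Suppose that for each test term $q$ the variety $\V$ satisfies some $\Tour_{n}(q)$. Then for each term $p(x_{1}, \dots, x_{m})$ there is a number $N$ with the following property. For each $\A \in \V$ and each relatively maximal filter $F$ of $\A$, there is a set $\mathcal{F}$ of at most $N$ relatively maximal filters such that the truth of $p(u_{1}, \dots, u_{m}) \in F$ depends only on which $u_{i}$ belong to which members of $\mathcal{F}$.

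In particular, $\V$ has bounded $q$-rank for every term $q$.
\end{theorem}

\begin{proof}
First let $p$ be an operation symbol $f$. By Lemma~\ref{lem: rank}, some $n$ bounds the $q_{f,i}$-ranks in $\V$ for all $i \leq m$. Let $\gamma_{i}$ be the quotient map of the equivalence relation $\sim_{F, f(y_{1}, \dots, x, \dots, y_{m})}$, with $x$ in the $i$-th place. The rank of $\gamma_{i}$ with respect to $(x \vee y) \wedge z$ is precisely the $q_{f, i}$-rank of $F$. By Lemma~\ref{lem: determine}, some set $\mathcal{F}$ of at most $m n^{2}$ relatively maximal filters determines all the $\gamma_{i}$. Changing the arguments of $f$ one at a time shows that $\mathcal{F}$ has the required property.

Now argue by induction on $p$. For a variable, take $\{ F \}$. For $f(p_{1}, \dots, p_{k})$, take the set obtained for $f$ and $F$, apply the inductive hypothesis for each $p_{i}$ to each of its members, and form the union of the resulting sets.

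Finally, the claim for a term $q$ bounds the $q$-rank by $2^{N}$.
\end{proof}

\section{Duality for residually small varieties} \label{sec: rs}

It remains to build a dualizing object from the rank bounds. Roughly speaking, it will be the family of all Stone topological algebras in the variety whose operations have the modulus of continuity prescribed by these bounds.

\subsection{The dualizing family}

In this subsection and the next, $\V$ is a variety with bounded $q$-rank for every term $q$.

\begin{notation}
Let $W$ be the set of words over the letters $f_{i}$, where $f$ is an operation symbol and $i$ is one of its argument places. The empty word is $\varepsilon$. To each word $w$ we attach a term $q_{w}$: we take $q_{\varepsilon} \assign x$, and we obtain $q_{w f_{i}}$ from $q_{w}$ by substituting $f(z_{1}, \dots, z_{i-1}, x, z_{i+1}, \dots, z_{m})$ for $x$, where the $z_{j}$ are new variables. We write $\sim_{\gamma, w}$ for $\sim_{\gamma, q_{w}}$.

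Fix a bound $n_{w} \geq 1$ on the $q_{w}$-rank in $\V$, with $n_{\varepsilon} \assign 2$, and let
\begin{align*}
  & P_{w} \assign \{ 0, \dots, n_{w} - 1 \}, & & P \assign \prod_{w \in W} P_{w}.
\end{align*}
\end{notation}

Changing arguments one at a time, we see that for each map $\gamma$
\begin{align} \label{eq: step}
  u_{i} \sim_{\gamma, w f_{i}} u'_{i} \text{ for all } i \implies f(u_{1}, \dots, u_{m}) \sim_{\gamma, w} f(u'_{1}, \dots, u'_{m}).
\end{align}

\begin{definition}
A \emph{table} $\theta$ consists of a function $\theta_{w, f}\colon P_{w f_{1}} \times \dots \times P_{w f_{m}} \to P_{w}$ for each word $w$ and each $m$-ary symbol $f$, where $m \geq 0$. It defines operations on $P$ by
\begin{align*}
  f^{\theta}(u_{1}, \dots, u_{m})(w) \assign \theta_{w, f}(u_{1}(w f_{1}), \dots, u_{m}(w f_{m})).
\end{align*}
Let $T$ be the set of pairs $\pair{\theta}{C}$ such that $C$ is a non-empty closed subset of $P$ which is closed under the operations $f^{\theta}$ and forms a member of $\V$. Let $\LA_{\pair{\theta}{C}}$ be this algebra, and let
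\begin{align*}
  L \assign \set{\langle \theta, C, u \rangle \in T \times P}{u \in C}.
\end{align*}
\end{definition}

The tables form a product of finite sets, hence a Stone space. The non-empty closed subsets of $P$ form a Stone space under the Vietoris topology. A basic neighborhood of $C$ consists of the closed sets with the same projection as $C$ onto a given finite set of coordinates. We topologize $T$ and $L$ as subspaces of the resulting products.

\begin{lemma} \label{lem: stone family}
$\LA \assign (\LA_{t})_{t \in T}$ is a Stone family.
\end{lemma}

\begin{proof}
Each term operation on $P$ is jointly continuous in the table and the arguments, and the membership relation $u \in C$ is closed. It thus suffices to show that $T$ is closed.

Suppose that $u_{1}, \dots, u_{m} \in C$ but $f^{\theta}(u_{1}, \dots, u_{m})$ lies in a clopen set $O$ disjoint from $C$. Choose neighborhoods of $\theta$ and of the $u_{i}$ on which the value of $f$ stays in $O$. Each $C'$ sufficiently near $C$ misses $O$ and meets the chosen neighborhood of each $u_{i}$. Hence $C'$ is not closed under $f^{\theta'}$ if $\theta'$ is sufficiently near $\theta$. In the same way, the failure of an identity at some elements of $C$ persists in a neighborhood of $\pair{\theta}{C}$. The complement of $T$ is therefore open.
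\end{proof}

\begin{definition}
A \emph{coding} of $\A \in \V$ is a family of maps $h_{w}\colon A \to P_{w}$ for $w \in W$ such that, for all $w$ and $f$, the value $h_{w}(f(u_{1}, \dots, u_{m}))$ is a function of $h_{w f_{1}}(u_{1}), \dots, h_{w f_{m}}(u_{m})$.
\end{definition}

The coordinates $h_{w}$ of any $h \in \Spec \A$ form a coding. Conversely, view a coding as a map $h\colon A \to P$ and choose a table $\theta$ which witnesses the above condition. Then $h$ preserves the operations, and by continuity $C \assign \cl h[A]$ is an algebra satisfying the identities of $\V$. Thus $h$ is a point of $\Spec \A$ of sort $\pair{\theta}{C}$.

\begin{lemma} \label{lem: coding}
For each relatively maximal filter $F$ of an algebra $\A \in \V$, there is $h \in \Spec \A$ such that $h_{\varepsilon} = F$ and $\ker h_{w}$ is $\sim_{F, w}$ for each $w$. Consequently, each alter ego of $\LA$ containing all binary relations yields a duality on $\V$.
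\end{lemma}

\begin{proof}
Maps with these kernels exist by the choice of the numbers $n_{w}$, and they form a coding by~\eqref{eq: step}. Hence any two distinct elements of a member of $\V$ are separated by some $h_{\varepsilon}$. It follows that $\V$ is the prevariety generated by the fibers, and that $\LA$ is expansive, with $U_{0}$ the kernel of the $\varepsilon$-coordinate. Now apply Fact~\ref{fact: equicontinuous} and Theorem~\ref{thm: expansive}.
\end{proof}

\subsection{The duality is strong}

From now on, $\LS$ is the alter ego of $\LA$ consisting of all binary relations and all partial operations. We need two observations about individual topological algebras. The first one is immediate from uniform continuity.

\begin{fact} \label{fact: clopen classes}
If $\gamma$ is a continuous coloring of a compact algebra, then for each term $q$ the relation $\sim_{\gamma, q}$ has finitely many classes, all of them clopen.
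\end{fact}

\begin{lemma} \label{lem: clopen filter}
Let $a \nleq b$ in a Stone topological algebra. Then some clopen ideal contains $b$ but not $a$, and some clopen relatively maximal filter contains $a$ but not $b$.
\end{lemma}

\begin{proof}
Take a continuous coloring $\gamma$ with $\gamma(a \vee b) \neq \gamma(b)$. The relation $\sim_{\gamma, x \vee y}$ is compatible with $\vee$, is contained in $\ker \gamma$, and has clopen classes. Hence $I \assign \set{u}{u \vee b \sim_{\gamma, x \vee y} b}$ is a clopen ideal containing $b$ but not $a$.

Let $F \ni a$ be maximal relative to $I$. The closure of $F$ is a filter disjoint from the open set $I$, so $F$ is closed. By compactness it has a least element $c$. By maximality $F = \set{u}{c \wedge u \notin I}$, which is clopen.
\end{proof}

\begin{lemma} \label{lem: separating}
Let $\A \in \V$, and let $X \subseteq \Spec \A$ be an $\LS$-structure which separates the points of $\A$. Then $X = \Spec \A$.
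\end{lemma}

\begin{proof}
\emph{Step 1: each relatively maximal filter of $\A$ is $g_{\varepsilon}$ for some $g \in X$.}

For $a \nleq b$ in $\A$, let $X_{a, b}$ be the closed set of all $g \in X$ such that $g_{\varepsilon}\colon A \to \{ 0, 1 \}$ preserves meets, $g_{\varepsilon}(a) = 1$ and $g_{\varepsilon}(b) = 0$. We claim that it is non-empty. Since $X$ separates points, $g(a) \nleq g(b)$ for some $g\colon \A \to \LA_{s}$ in $X$. By Lemma~\ref{lem: clopen filter}, some clopen relatively maximal filter of $\LA_{s}$ contains $g(a)$ but not $g(b)$. The homomorphism $e \in \Spec \LA_{s}$ which Lemma~\ref{lem: coding} attaches to this filter is continuous by Fact~\ref{fact: clopen classes}. It is therefore a unary partial operation, and $e \circ g \in X_{a, b}$.

Let $F$ be maximal relative to $I$. The sets $X_{a, b}$ with $a \in F$ and $b \in I$ are directed downward, so by compactness they have a common point $g$. Then $g_{\varepsilon}$ is a filter which contains $F$ and misses $I$. Thus $g_{\varepsilon} = F$.

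\smallskip
\emph{Step 2: approximating a point of $\Spec \A$.}

Let $h \in \Spec \A$ have sort $\pair{\theta}{C}$. In proving that $h \in X$ we may assume that $C = \cl h[A]$, because the inclusion of $\LA_{\pair{\theta}{\cl h[A]}}$ into $\LA_{\pair{\theta}{C}}$ is a partial operation. Since $X$ is closed, it suffices to find points of $X$ arbitrarily near $h$.

Choose a number $d$ and finitely many operation symbols. Let $J$ be the finite set of all words of length at most $d$ whose letters come from these symbols. For $w \in J$, take $h'_{w} \assign h_{w}$. For $w \notin J$, write $w = w_{0} v$, where $w_{0}$ is the longest prefix of $w$ in $J$. Since $h$ is a coding, induction on $v$ shows that $\ker h_{w_{0} v}$ is contained in $\sim_{h_{w_{0}}, v}$. The latter relation thus has at most $n_{w}$ classes, and we let $h'_{w}\colon A \to P_{w}$ be any map with this kernel.

We claim that $h'$ is a coding. Consider $w$ and $f$. If $w$ and all the words $w f_{i}$ lie in $J$, then $\theta'_{w, f} \assign \theta_{w, f}$ is a witness. Otherwise none of the words $w f_{i}$ lies in $J$. In that case write $w = w_{0} v$ as above, where $v$ may now be empty. The kernels of $h'_{w}$ and $h'_{w f_{i}}$ are $\sim_{h_{w_{0}}, v}$ and $\sim_{h_{w_{0}}, v f_{i}}$, so a witness $\theta'_{w, f}$ exists by~\eqref{eq: step}.

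We have obtained a point $h' \in \Spec \A$ of sort $\pair{\theta'}{C'}$, where $C' \assign \cl h'[A]$. The maps $h$ and $h'$ agree in the coordinates in $J$, so $C$ and $C'$ have the same projection onto $J$. Moreover, any prescribed finite part of $\theta'$ agrees with $\theta$ once $J$ is large enough. Hence $h'$ lies in any given neighborhood of $h$ for a suitable $J$.

\smallskip
\emph{Step 3: $h' \in X$.}

By Fact~\ref{fact: clopen classes} applied to $\LA_{\pair{\theta}{C}}$, each $h_{w}$ has finite rank with respect to every term. By Lemma~\ref{lem: determine} and Step~1, there are $g^{1}, \dots, g^{k} \in X$ with $k \geq 0$ such that the filters $g^{1}_{\varepsilon}, \dots, g^{k}_{\varepsilon}$ determine $h_{w}$ for all $w \in J$. Let $g \assign \langle g^{1}, \dots, g^{k} \rangle$, and let the relation $\RA$ be the closure of $g[A]$ in the product of the corresponding fibers.

For each $w_{0} \in J$ we then have $h_{w_{0}} = \gamma \circ g$ for some continuous coloring $\gamma$ of $\RA$. For each word $v$, the relation $\sim_{\gamma, v}$ on $\RA$ has clopen classes, and $g(a) \sim_{\gamma, v} g(b)$ implies $a \sim_{h_{w_{0}}, v} b$. It follows that for every $w \in W$ there is a continuous map $e_{w}\colon R \to P_{w}$ with $h'_{w} = e_{w} \circ g$. Together these form a continuous map $e\colon R \to P$ with $h' = e \circ g$. Since $g[A]$ is dense in $\RA$, the map $e$ is a homomorphism $\RA \to \LA_{\pair{\theta'}{C'}}$, i.e.\ a partial operation. Therefore $h' = e(g^{1}, \dots, g^{k}) \in X$.
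\end{proof}

\begin{lemma} \label{lem: strong}
The alter ego $\LS$ yields a strong duality on $\V$.
\end{lemma}

\begin{proof}
It yields a duality by Lemma~\ref{lem: coding}. Let $X \subseteq L_{T}^{S}$ be an $\LS$-structure, and let $\A \in \V$ be the subalgebra of $\Comp X$ generated by the projections $\pi_{s}$ for $s \in S$. Consider the sort-preserving map
\begin{align*}
  & r\colon \Spec \A \to L_{T}^{S}, & & r(h)(s) \assign h(\pi_{s}).
\end{align*}
This is a morphism. Since the $\pi_{s}$ generate $\A$, it is injective and reflects relations and domains of partial operations. It is therefore an isomorphism onto its image.

For each $x \in X$, evaluation at $x$ is a point of $\Spec \A$ which $r$ sends to $x$. Hence the image of $r$ contains $X$, and $r^{-1}[X]$ is an $\LS$-structure which separates the points of $\A$. By Lemma~\ref{lem: separating}, $r^{-1}[X] = \Spec \A$. Thus $r$ is an isomorphism from $\Spec \A$ onto $X$.

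Since $\eta_{\A}$ is surjective, it follows that $\Comp X = \A$. That is, each morphism $X \to \LS$ is the restriction of a term operation, and so it extends to all of $L_{T}^{S}$.
\end{proof}

\subsection{The RS Duality Theorem}

We can now assemble the results of the last three sections.

\begin{theorem}[RS Duality Theorem] \label{thm: main}
The following are equivalent for each variety $\V$ of lattice-based algebras:
\begin{enumerateroman}
\item \label{i: strong} Some alter ego of a Stone family yields a strong duality on $\V$.
\item \label{i: duality} $\V$ has a natural duality.
\item \label{i: prevariety} Some prevariety which generates $\V$ has a natural duality.
\item \label{i: compact} Each member of $\V$ embeds into a compact algebra.
\item \label{i: rs} $\V$ is residually small.
\item \label{i: identities} For each test term $q$, the variety $\V$ satisfies $\Tour_{n}(q)$ for some $n$.
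\item \label{i: rank} $\V$ has bounded $q$-rank for every term $q$.
\end{enumerateroman}
\end{theorem}

\begin{proof}
The implications \eqref{i: strong} $\Rightarrow$ \eqref{i: duality} $\Rightarrow$ \eqref{i: prevariety} are trivial. If \eqref{i: duality} holds, then each member of $\V$ embeds into a product of fibers, and so each subdirectly irreducible member embeds into a fiber. This yields \eqref{i: compact} and \eqref{i: rs}. Each of \eqref{i: prevariety}, \eqref{i: compact} and \eqref{i: rs} implies \eqref{i: identities} by Lemma~\ref{lem: necessary}, since identities pass from a prevariety to the variety it generates. Finally, \eqref{i: identities} $\Rightarrow$ \eqref{i: rank} is Theorem~\ref{thm: locality} and \eqref{i: rank} $\Rightarrow$ \eqref{i: strong} is Lemma~\ref{lem: strong}.
\end{proof}

\begin{remark}
In a finite signature there are finitely many test terms. Let $\V_{n}$ be the finitely based variety defined by the lattice laws and the inequalities $\Tour_{n}(q)$ for these terms. The varieties with a natural duality are then exactly the subvarieties of the members of the chain $\V_{2} \subseteq \V_{3} \subseteq \cdots$. By Example~\ref{ex: lattice}, already in the signature of lattices these varieties are eventually not finitely generated.
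\end{remark}

\begin{example} \label{ex: mv}
In $[0, 1]$ and $[0, 1]_{+}$ the inequality $\Tour_{n}(x \oplus y)$ fails for $x_{i} \assign 1 - i/n$ and $y_{ij} \assign i/n$: the left-hand side is $1$ and the right-hand side is $1 - 1/n$. Hence no prevariety containing one of these algebras, or even its subalgebra of rationals, has a natural duality.

Similarly, $\Tour_{n}(y \backslash x)$ fails in each residuated chain with elements $x_{1} > \dots > x_{n}$. Indeed, for $y_{ij} \assign x_{i}$ the left-hand side lies above the monoid unit and the right-hand side lies strictly below it. No prevariety of residuated lattices which contains an infinite residuated chain therefore has a natural duality.
\end{example}

\begin{example}
Let $F$ be an ultrafilter of a modal algebra, and let $q \assign \Diamond(x \wedge y)$. Two elements are equivalent under $\sim_{F, q}$ exactly when they belong to the same successors of $F$ in the dual frame. Thus bounded $q$-rank gives a finite bound on the number of successors. Conversely, given such a bound, the truth of a modal term at $F$ depends on boundedly many ultrafilters. A variety of modal algebras therefore has a natural duality if and only if there is a finite bound on the number of successors of a point in its dual frames.
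\end{example}

\subsection{The distributive case}

For distributive lattices, the Locality Theorem becomes a representation theorem. By a \emph{Boolean algebra with endomorphisms and constants} we mean a Boolean algebra expanded by any set of constants and any set of unary operations which are Boolean endomorphisms.

\begin{corollary} \label{cor: distributive}
Let $\V$ be a variety whose lattice reducts are distributive. Then $\V$ has a natural duality if and only if one can assign to each operation symbol other than $\wedge$ and $\vee$ a term in a signature of Boolean algebras with endomorphisms and constants, in such a way that each member of $\V$ embeds into the resulting reduct of such an algebra.
\end{corollary}

\begin{proof}
Suppose that $\V$ has a natural duality. Embed the lattice of $\A \in \V$ into the power set of its set $X$ of prime filters. By Theorem~\ref{thm: locality}, for each symbol $f$ there is a number $N$, independent of $\A$, together with maps $\sigma_{1}, \dots, \sigma_{N}\colon X \to X$ and Boolean functions $\beta_{F}$ for $F \in X$, such that $\beta_{F}$ computes the truth value of $f(\tuple{u}) \in F$ from the truth values of $u_{i} \in \sigma_{j}(F)$. For each of the finitely many Boolean functions $\beta$ of this arity, take the constant $c_{\beta} \assign \set{F \in X}{\beta_{F} = \beta}$. Then $f$ is given by the term
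\begin{align*}
  f(\tuple{u}) = \bigvee_{\beta} \bigl( c_{\beta} \wedge \beta((\sigma_{j}^{-1}[u_{i}])_{i, j}) \bigr),
\end{align*}
where the maps $\sigma_{j}^{-1}$ are Boolean endomorphisms.

Conversely, each prime filter of such a subreduct is the trace of an ultrafilter $F$. Whether the value of a term lies in $F$ depends only on the membership of its arguments in the preimages of $F$ under finitely many composites of the endomorphisms, and these composites depend only on the term. Hence all ranks are bounded.
\end{proof}

\begin{example} \label{ex: sorts}
The variety of Boolean algebras with one endomorphism and one constant has a natural duality by Corollary~\ref{cor: distributive}, but it has none with finitely many sorts. Indeed, its free algebra $\A$ on no generators is countably infinite, and $\Spec \A$ has one point of each sort. If $T$ is finite, then $\Comp \Spec \A$ is a closed subalgebra of $\prod_{t} \LA_{t}$, hence a compact group under symmetric difference. By Baire's theorem, a compact group is never countably infinite.
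\end{example}

\subsection{Canonical extensions}

Suppose now that the signature contains constants for the lattice bounds. In a completion of a bounded lattice $\A$, meets of subsets of $A$ are called \emph{filter elements} and joins of subsets of $A$ are called \emph{ideal elements}. By~\cite{GehrkeHarding}, up to isomorphism there is a unique completion such that each element is both a join of filter elements and a meet of ideal elements, and such that $\bigwedge F \leq \bigvee I$ implies $F \cap I \neq \varnothing$ for all filters $F$ and ideals $I$ of $\A$. This is the \emph{canonical extension}.

For a tuple $\tuple{u}$ in the canonical extension, let $\mathcal{N}(\tuple{u})$ consist of the sets $\set{\tuple{a} \in A^{m}}{\tuple{k} \leq \tuple{a} \leq \tuple{o}}$, where $\tuple{k} \leq \tuple{u}$ is a tuple of filter elements and $\tuple{o} \geq \tuple{u}$ is a tuple of ideal elements. An operation $f$ has two standard extensions (cf.~\cite{GehrkeJonsson}):
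\begin{align*}
  f^{\sigma}(\tuple{u}) & \assign \bigvee_{N \in \mathcal{N}(\tuple{u})} \bigwedge f[N], & f^{\pi}(\tuple{u}) & \assign \bigwedge_{N \in \mathcal{N}(\tuple{u})} \bigvee f[N].
\end{align*}

\begin{corollary} \label{cor: canonical}
Let $\V$ be a residually small variety of bounded lattice expansions and let $\A \in \V$. Then $f^{\sigma} = f^{\pi}$ for each operation $f$, and the canonical extension of $\A$ is a Stone topological algebra in $\V$.
\end{corollary}

\begin{proof}
Use the points of $\Spec \A$ to embed $\A$ into a product of fibers of the family of Lemma~\ref{lem: stone family}. Its closure $\B$ is a Stone topological algebra in $\V$. Like any compact lattice, $\B$ is complete, and its down-directed and up-directed subsets converge to their meets and joins, respectively.

The least element of a clopen filter $G$ of $\B$ is a filter element, since $A \cap G$ is dense in $G$. Dually, the greatest element of a clopen ideal is an ideal element. By Lemma~\ref{lem: clopen filter}, each element of $\B$ is therefore a join of filter elements and a meet of ideal elements. If a filter $F$ and an ideal $I$ of $\A$ are disjoint, extend $F$ to a filter maximal relative to $I$ and take $h$ as in Lemma~\ref{lem: coding}. Then $h_{\varepsilon}$ extends to a continuous meet-preserving map $B \to \{ 0, 1 \}$ with value $1$ at $\bigwedge F$ and $0$ at $\bigvee I$. The lattice of $\B$ is thus the canonical extension.

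The sets in $\mathcal{N}(\tuple{u})$ are non-empty by what we have just shown. They form a filter base because, by continuity, filter elements are closed under finite joins and ideal elements under finite meets. This filter base converges to $\tuple{u}$, because by Lemma~\ref{lem: clopen filter} and compactness the intersections of a clopen filter with a clopen ideal form a base of $\B$. Hence each clopen filter containing $f^{\B}(\tuple{u})$ contains some $f[N]$, and so contains its meet. This gives $f^{\B}(\tuple{u}) \leq f^{\sigma}(\tuple{u})$. Dually, $f^{\pi}(\tuple{u}) \leq f^{\B}(\tuple{u})$. Finally, $f^{\sigma}(\tuple{u}) \leq f^{\pi}(\tuple{u})$ since $\mathcal{N}(\tuple{u})$ is a filter base.
\end{proof}

\end{document}
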